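\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[The interlacement threshold on Galton--Watson trees]{A short proof of Tassy's theorem on random interlacements on Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tassy proved that the critical level of random interlacements on a surviving
Galton--Watson tree is deterministic, positive and finite, and he found the
equation that determines it. We give a short proof of this theorem. Once the tree
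is averaged out, the vacant cluster of the root is, up to its leaves, another
Galton--Watson tree, with an explicit offspring law. Tassy's equation says that
this law has mean one.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the theorem of Tassy \cite{Tas10} on the
percolation threshold for the vacant set of random interlacements on a
Galton--Watson tree. We obtain all of its assertions from the defining formula of
the model and the extinction criterion for branching processes.

Random interlacements were constructed by Sznitman \cite{Szn10} on $\mathbb{Z}^d$,
$d\ge3$, and by Teixeira \cite{Tei09} on transient graphs. On such a graph $G$,
the vacant set at level $u>0$ is a random set of vertices $\cV$, whose law $Q_u^G$
is the unique one satisfying
\begin{equation}\label{eq:law}
Q_u^G[K\subset\cV]=e^{-u\capa_G(K)}\qquad\text{for every finite }K\subset G;
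\end{equation}
see \cite[Section 2]{Tei09}. The capacity is defined in \eqref{eq:cap} below. We
say that $G$ \emph{percolates at level $u$} if $\cV$ has an infinite connected
component with positive $Q_u^G$-probability, and we set
\begin{equation}\label{eq:ustar}
u_G^*=\inf\{u>0:\ G\text{ does not percolate at level }u\}.
\end{equation}

Under a probability $\PP$, let $T$ be a Galton--Watson tree with root
$\varnothing$, offspring law $(\rho_k)_{k\ge0}$, generating function $f$ and
extinction probability $q$. The only hypothesis is
\begin{equation}\label{eq:A0}
\sum_{k\ge0}k\rho_k\in(1,\infty].\tag{A0}
\end{equation}
Thus $\rho_1<1$, $q<1$, and $f$ is strictly convex on $[0,1]$ with fixed points
$q$ and $1$. Write $\bar\PP$ and $\bar\EE$ for probability and expectation given
$|T|=\infty$. The tree is $\bar\PP$-a.s.\ transient
\cite[Theorem 3.5 and Corollary 5.10]{LP16}, so that $u_T^*$ makes sense. Finally,
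put\footnote{This is the generating function of the subtree of vertices with an
infinite line of descent, a fact we do not need. The term $-q$ is missing, by a
misprint, from the arXiv version of \cite{Tas10}; compare the statement in
\cite{Was15}.}
\begin{equation}\label{eq:ftilde}
\widetilde f(s)=\frac{f(q+(1-q)s)-q}{1-q},\qquad 0\le s\le1.
\end{equation}

\begin{thm}[Tassy]\label{thm:main}
Assume \eqref{eq:A0}. For some deterministic $u^*\in(0,\infty)$,
\begin{equation}\label{eq:const}
u_T^*=u^*\qquad\bar\PP\text{-a.s.}
\end{equation}
Furthermore, with $\cL_\chi(u)=\bar\EE\big[e^{-u\capa_T(\{\varnothing\})}\big]$,
the number $u^*$ is the unique $u\in(0,\infty)$ for which
\begin{equation}\label{eq:main}
\big(\widetilde f^{-1}\big)'\big(\cL_\chi(u)\big)=1.
\end{equation}
\end{thm}

For Bernoulli percolation the corresponding result, due to Lyons \cite{Lyo90}, has
a very short proof \cite[Proposition 5.9]{LP16}: the annealed cluster of the root
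is a Galton--Watson tree, and a zero-one law does the rest. For interlacements the
probability that a vertex is vacant depends on all of $T$, which appears to rule
out this argument. Tassy therefore takes another route. He uses Teixeira's
description of the vacant cluster on a fixed tree as an inhomogeneous Bernoulli
cluster \cite[Theorem 5.1]{Tei09}, together with a consequence of the FKG
inequality \cite[Corollary 3.2]{Tei09}. He then passes to the subtree of infinite
lines of descent, derives a nonlinear recursion for the depth of the cluster, and
studies its fixed points. The theorem has been applied to the Gaussian free field
\cite{AS18}, and the threshold reappears for random walk on random graphs
\cite{Was15,CH22}. Drewitz, Gallo and Pr\'evost \cite{DGP24} note that Tassy's
proof adapts to i.i.d.\ conductances, and that the bound $u^*>0$ alone has an easy
proof. We know of no other proof of the whole theorem.

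We show that Lyons's argument does work, provided one considers whole finite
subtrees instead of single vertices. The capacity of a finite subtree
$K\ni\varnothing$ is a sum of i.i.d.\ terms, one for each edge leaving $K$. If
$Z_x$ is the number of children of $x$, there are $1+\sum_{x\in K}(Z_x-1)$ such
edges. The annealed probability that $K$ is vacant therefore factorizes over the
vertices of $K$, exactly as for a Galton--Watson tree. This computation, which is
\eqref{eq:key} below, replaces the two results of Teixeira, the reduction of the
tree, the recursion and the fixed point analysis.

From \cite{Tas10} we keep the escape probability $\gamma$, the case
$K=\{\varnothing\}$ of Lemma~\ref{lem:cap}, and the use of the zero-one law for
inherited properties \cite[Proposition 5.6]{LP16}; all that we need of these is
proved below. The idea that averaging over a random graph can leave a vacant set
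of the same type appears, for random walk on finite graphs, in the work of Cooper
and Frieze \cite{CF13}.

Section~\ref{sec:prelim} contains the notation and two short lemmas.
Section~\ref{sec:const} reduces the problem to the annealed cluster of the root,
and Section~\ref{sec:char} identifies that cluster.

\section{Notation and preliminary results}\label{sec:prelim}

Let $\UU$ be the set of finite words of positive integers. Its root $\varnothing$
is the empty word, and the parent $\hat x$ of $x\ne\varnothing$ is obtained by
deleting the last letter. A \emph{subtree} of $\UU$ is a subset, possibly empty,
that is closed under taking parents. We build $T$ from i.i.d.\ variables
$(Z_x)_{x\in\UU}$ of law $\rho$: it contains $\varnothing$, and $xi\in T$ if and
only if $x\in T$ and $i\le Z_x$. The tree built in the same way from
$(Z_{xw})_{w\in\UU}$ is denoted by $T_x$. It has the law of $T$, and for $x\in T$
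we identify it with the part of $T$ formed by $x$ and its descendants.

Let $P_x^G$ be the law of simple random walk $(X_n)$ on $G$ started at $x$, and let
$\widetilde H_K=\inf\{n\ge1:X_n\in K\}$. The capacity of a finite set $K$ is
\begin{equation}\label{eq:cap}
\capa_G(K)=\sum_{z\in K}\deg_G(z)\,P_z^G[\widetilde H_K=\infty].
\end{equation}
On a finite tree all capacities vanish. We declare every vertex of such a tree to
be vacant, so that \eqref{eq:law} still holds. Discarding a null set, we assume
that every $T_x$ is finite or transient. We can then work under the unconditioned
law $\PP$.

Given a rooted tree $t$, attach one extra vertex to its root, and let $\gamma(t)$
be the probability that the walk started at the root never visits the extra vertex.
Then $\gamma(t)=0$ if $t$ is finite, and $\gamma(t)>0$ if $t$ is transient. Put
also $b_T(\varnothing)=0$ and $b_T(x)=P^T_{\hat x}[\widetilde H_{\{x\}}=\infty]$
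for $x\in T\setminus\{\varnothing\}$.

\begin{lem}\label{lem:cap}
Let $K\subset T$ be finite, nonempty and connected, and let $x$ be its vertex
nearest to the root. Let $\partial K$ be the set of vertices of $T\setminus K$
whose parent is in $K$. Then
\begin{equation}\label{eq:capK}
\capa_T(K)=b_T(x)+\sum_{y\in\partial K}\gamma(T_y)=b_T(x)+\capa_{T_x}(K).
\end{equation}
\end{lem}

\begin{proof}
Condition on the first step in \eqref{eq:cap}. This shows that $\capa_T(K)$ is the
sum of $P_y^T[\widetilde H_K=\infty]$ over all pairs of neighbours $z\in K$,
$y\notin K$. Since $K$ is connected, a walk from $y$ can enter $K$ only at $z$.
Either $y\in\partial K$ and the term is $\gamma(T_y)$, or $(z,y)=(x,\hat x)$ and
the term is $b_T(x)$. This gives the first equality. Applying it to the tree $T_x$,
whose root is $x$, gives the second.
\end{proof}

\begin{lem}\label{lem:pi}
Let $A$ and $B$ be random subtrees of $\UU$, and let $c>0$. If
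$P[K\subset A]=c\,P[K\subset B]$ for every finite nonempty subtree $K$, then
$P[|A|=\infty]=c\,P[|B|=\infty]$.
\end{lem}

\begin{proof}
In the space of nonempty subtrees, the sets $\{t:K\subset t\}$ are closed under
intersection and include the whole space (take $K=\{\varnothing\}$). They generate
the $\sigma$-field, since they include $\{t:x\in t\}$ (take for $K$ the path from
$\varnothing$ to $x$). By the $\pi$-$\lambda$ theorem, the law of $A$ equals $c$
times the law of $B$ on this space.
\end{proof}

\section{Almost sure constancy of $u^*$}\label{sec:const}

For $x\in T$, let $\cC_x$ be the connected component of $x$ in $\cV\cap T_x$; it is
empty if $x\notin\cV$. Put
\[
\theta_u(T)=Q_u^T\big[|\cC_\varnothing|=\infty\big],\qquad
r(u)=\EE[\theta_u(T)].
\]

\begin{prop}\label{prop:01}
For each $u>0$, the $\bar\PP$-probability that $T$ percolates at level $u$ is $0$
if $r(u)=0$, and is $1$ if $r(u)>0$.
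\end{prop}

\begin{proof}
Fix $T$ and $x\in T$. By \eqref{eq:law} and \eqref{eq:capK}, every finite connected
$K$ with $x\in K\subset T_x$ satisfies
$Q_u^T[K\subset\cC_x]=e^{-ub_T(x)}Q_u^{T_x}[K\subset\cC_x]$. Lemma~\ref{lem:pi}
gives
\[
Q_u^T\big[|\cC_x|=\infty\big]=e^{-ub_T(x)}\,\theta_u(T_x).
\]
The set $\cV$ has an infinite component exactly when some $\cC_x$ is infinite.
Hence
\begin{equation}\label{eq:noperc}
T\text{ does not percolate at level }u\iff\theta_u(T_x)=0\text{ for all }x\in T.
\end{equation}

Let $a$ be the $\PP$-probability of the event in \eqref{eq:noperc}. If $r(u)=0$,
then $a=1$, because $\UU$ is countable. If $r(u)>0$, then $a<1$. The right side of
\eqref{eq:noperc} passes from $T$ to the independent copies
$T_1,\dots,T_{Z_\varnothing}$, so $a\le f(a)$. As $f(s)<s$ on $(q,1)$, this forces
$a\le q$. The finite trees do not percolate and already have mass $q$, so almost
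every infinite tree percolates.
\end{proof}

\begin{proof}[Proof of \eqref{eq:const}]
By \eqref{eq:law}, the intersection of independent vacant sets at levels $u$ and
$v$ is a vacant set at level $u+v$. Percolation is therefore monotone in the level,
and the infimum in \eqref{eq:ustar} may be taken over rational $u$. Applying
Proposition~\ref{prop:01} to these countably many levels gives \eqref{eq:const}
with
\begin{equation}\label{eq:ann}
u^*=\inf\{u\in\mathbb{Q}\cap(0,\infty):\ r(u)=0\}.
\end{equation}
That $0<u^*<\infty$ is shown in the next section.
\end{proof}

\section{Identification of $u^*$}\label{sec:char}

Let $\ell=\ell(u)=\EE[e^{-u\gamma(T)}]\in(0,1]$, and define an offspring law $\nu$
by
\begin{equation}\label{eq:nu}
\nu_k=\rho_k\,\ell^{k-1}\quad(k\ge1),\qquad\nu_0=1-\sum_{k\ge1}\nu_k.
\end{equation}
This is a probability distribution because $\ell\le1$. Its mean is $f'(\ell)$.

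\begin{prop}\label{prop:GW}
Let $S$ be a Galton--Watson tree with offspring law $\nu$. Then
$r(u)=\ell\,P[|S|=\infty]$.
\end{prop}

\begin{proof}
Let $T^\circ$ and $S^\circ$ be the subtrees formed by the vertices of $T$ and of
$S$ that have at least one child. Fix a finite nonempty subtree $K$ of $\UU$. For
$x\in K$, let $m_x$ be the largest $i$ with $xi\in K$, or $1$ if there is none.
Then $K\subset T^\circ$ if and only if $Z_x\ge m_x$ for all $x\in K$, and likewise
for $S^\circ$.

Condition on values of $(Z_x)_{x\in K}$ for which $K\subset T^\circ$. This
determines $\partial K$. The trees $T_y$, $y\in\partial K$, remain independent
copies of $T$, since they are built from disjoint families of variables indexed
outside $K$. The children of the vertices of $K$ are the elements of $\partial K$
and of $K\setminus\{\varnothing\}$, so
\[
|\partial K|=1+\sum_{x\in K}(Z_x-1).
\]
By \eqref{eq:law} and \eqref{eq:capK}, it follows that
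\begin{equation}\label{eq:key}
\begin{aligned}
\EE\Big[Q_u^T[K\subset\cC_\varnothing\cap T^\circ]\Big]
&=\EE\Big[\mathbf{1}_{\{K\subset T^\circ\}}\prod_{y\in\partial K}e^{-u\gamma(T_y)}\Big]
=\EE\Big[\mathbf{1}_{\{K\subset T^\circ\}}\,\ell^{|\partial K|}\Big]\\
&=\ell\prod_{x\in K}\sum_{k\ge m_x}\rho_k\,\ell^{k-1}
=\ell\,P[K\subset S^\circ].
\end{aligned}
\end{equation}
Now apply Lemma~\ref{lem:pi} to $A=\cC_\varnothing\cap T^\circ$, under the annealed
law $\EE[Q_u^T[\,\cdot\,]]$, and to $B=S^\circ$. All degrees are finite, so $A$ is
infinite exactly when $\cC_\varnothing$ is, and $B$ is infinite exactly when $S$
is.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main} and of $0<u^*<\infty$]
A Galton--Watson tree whose offspring law satisfies $\nu_1<1$ is infinite with
positive probability if and only if the mean of $\nu$ exceeds one
\cite[Proposition 5.4]{LP16}. Here $\nu_1=\rho_1<1$, so Proposition~\ref{prop:GW}
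gives
\begin{equation}\label{eq:crit}
r(u)>0\iff f'(\ell(u))>1.
\end{equation}
Write $\ell(u)=q+(1-q)\cL_\gamma(u)$, where
$\cL_\gamma(u)=\bar\EE[e^{-u\gamma(T)}]$. Since $\gamma(T)>0$ holds
$\bar\PP$-a.s., $\ell$ is a strictly decreasing bijection from $(0,\infty)$ onto
$(q,1)$. The function $f'$ is strictly increasing on $(q,1)$, and it takes the
value $1$ there, by Rolle's theorem applied to $f(s)-s$. So the equation
$f'(\ell(u))=1$ has exactly one solution in $(0,\infty)$. By \eqref{eq:ann} and
\eqref{eq:crit}, this solution is $u^*$.

It remains to change variables. Lemma~\ref{lem:cap} with $K=\{\varnothing\}$ gives
\[
q+(1-q)\cL_\chi(u)=\EE\big[e^{-u\capa_T(\{\varnothing\})}\big]=f(\ell(u)),
\]
that is, $\cL_\chi(u)=\widetilde f(\cL_\gamma(u))$. Therefore
\[
\big(\widetilde f^{-1}\big)'\big(\cL_\chi(u)\big)
=\frac1{\widetilde f'(\cL_\gamma(u))}=\frac1{f'(\ell(u))},
\]
and \eqref{eq:main} is the equation $f'(\ell(u))=1$. Theorem~\ref{thm:main} is
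proved.
\end{proof}

\begin{rem}
By \eqref{eq:crit} and Proposition~\ref{prop:01}, $\bar\PP$-almost every tree fails
to percolate at level $u^*$ itself. Also, the usual equation for the survival
probability of $S$ reads $r=f(\ell)-f(\ell-r)$. After division by $1-q$, this is
the fixed point equation that Tassy obtains from his recursion
\cite[Section 4]{Tas10}.
\end{rem}

\begin{thebibliography}{DGP24}

\bibitem[AS18]{AS18}
A.~Ab\"acherli and A.-S.~Sznitman, \emph{Level-set percolation for the Gaussian
free field on a transient tree}, Ann. Inst. Henri Poincar\'e Probab. Stat.
\textbf{54} (2018), 173--201.

\bibitem[\v{C}H22]{CH22}
J.~\v{C}ern\'y and T.~Hayder, \emph{Critical window for the vacant set left by
random walk on the configuration model}, ALEA Lat. Am. J. Probab. Math. Stat.
\textbf{19} (2022).

\bibitem[CF13]{CF13}
C.~Cooper and A.~Frieze, \emph{Component structure of the vacant set induced by a
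random walk on a random graph}, Random Structures Algorithms \textbf{42} (2013),
135--158; arXiv:1005.1564.

\bibitem[DGP24]{DGP24}
A.~Drewitz, G.~Gallo and A.~Pr\'evost, \emph{Generating Galton--Watson trees using
random walks and percolation for the Gaussian free field}, Ann. Appl. Probab.
\textbf{34} (2024), 2844--2884; arXiv:2208.01033.

\bibitem[Lyo90]{Lyo90}
R.~Lyons, \emph{Random walks and percolation on trees}, Ann. Probab. \textbf{18}
(1990), 931--958.

\bibitem[LP16]{LP16}
R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}, Cambridge
University Press, 2016.

\bibitem[Szn10]{Szn10}
A.-S.~Sznitman, \emph{Vacant set of random interlacements and percolation}, Ann. of
Math. (2) \textbf{171} (2010), 2039--2087.

\bibitem[Tas10]{Tas10}
M.~Tassy, \emph{Random interlacements on Galton--Watson trees}, Electron. Commun.
Probab. \textbf{15} (2010), 562--571; arXiv:1006.1597.

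\bibitem[Tei09]{Tei09}
A.~Teixeira, \emph{Interlacement percolation on transient weighted graphs},
Electron. J. Probab. \textbf{14} (2009), 1604--1628; arXiv:0907.0316.

\bibitem[Was15]{Was15}
T.~Wassmer, \emph{Phase transition for the vacant set left by random walk on the
giant component of a random graph}, Ann. Inst. Henri Poincar\'e Probab. Stat.
\textbf{51} (2015), 756--780; arXiv:1308.2548.

\end{thebibliography}

\end{document}
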